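# Complete meson-loop amplitudes for hindered M1 transitions of heavy quarkonia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hindered M1 transitions between $P$-wave quarkonia have been predicted to be dominated by triangle loops of heavy mesons. In this Letter, we show that the triangle is only part of the leading coupled-channel amplitude. The other part, from loop-induced mixing of radial levels, is fixed by heavy quark spin symmetry and cancels most of the triangle. We derive the complete amplitude in closed form, to all orders in the couplings to meson pairs and without new parameters. The loop-induced widths fall by factors of 5–27 in charmonium and 100–400 in bottomonium. Within the effective theory we also obtain optimal, coupling-independent upper limits on them, about 1.2 keV for $\chi_{c2}'\to h_c\gamma$ and 6 eV for $h_b(2P)\to\chi_{b2}\gamma$. The same argument makes the loop contribution to the $\psi'\to\eta_c\gamma$ transition moment finite, and it predicts a counterterm that previously had to be fine-tuned to data.

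---

Many quarkonium(-like) states lie close to open-flavor thresholds, and observables that measure their coupling to pairs of heavy mesons are much needed. Guo and Meißner [1] proposed the hindered M1 transitions $2P\to1P$ for this purpose. Using a nonrelativistic effective field theory (NREFT) [2], they obtained from triangle loops $\Gamma(\chi_{c2}'\to h_c\gamma)=(10.7\pm4.3)(g_1g_1'\,{\rm GeV})^2$ keV, where $g_1$ and $g_1'$ couple the $1P$ and $2P$ states to charmed mesons. Model couplings then gave about 170 keV, compared with 1.3 keV in the quark model [3]. They also predicted ratios to single-pion transitions, in which the couplings cancel. The mechanism has since been applied to the pion mass dependence [4] and to bottomonium [5], and it is reviewed in Ref. [6].

Two findings suggest that something is missing. Belle searched for $h_b(2P)\to\chi_{bJ}\gamma$, for which the loops suggested branching fractions of $10^{-2}$–$10^{-1}$, and obtained a limit of $5.4\times10^{-3}$ for $J=1$ [7]. For $\psi'\to\eta_c\gamma$, Mehen and Yang found that the loops alone give 0.6 MeV or more, so that the measured 1 keV requires a finely tuned counterterm [8] (see also Ref. [9]).

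This Letter supplies the missing contribution. Our ingredients have a long history. Mixing of radial levels through meson loops is part of the Cornell model [10], was applied numerically to M1 transitions by Zambetakis and Byers [11], and obeys the loop theorems of Ref. [12]. The commutator argument below is of the type behind the Ademollo–Gatto and Luke theorems [13], and its consequence for pure $Q\bar Q$ states is standard [14]. The new results are the closed form of the complete loop amplitude, the bounds on it, and the explanation of the fine-tuning.

Four features of these transitions determine the outcome.

1\) The triangle is not the only leading diagram. A $2P$ state can turn into a $1P$ state through a two-point loop and then make an *allowed* M1 transition, or do the same in the opposite order. With $v$ the meson velocity, the loop measure counts as $v^5$ and each nonrelativistic propagator as $v^{-2}$. Thus

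$$
\mathcal A_{\rm mix}\sim\frac{v^5}{(v^2)^2}\,\frac1{v^2}\,\frac{E_\gamma}{m_Q}=\frac{E_\gamma}{m_Qv}. \tag{1}
$$

This is the order of the triangle, and the same product of couplings appears. These diagrams are absent from Refs. [1,4,5]. Rediagonalizing the fields only trades them for a direct $2P$–$1P$ photon vertex of the same size.

2\) At zero photon momentum, the magnetic moment of the heavy quarks is proportional to $\vec\Sigma=\vec S_Q-\vec S_{\bar Q}$, a generator of heavy quark spin symmetry. Its coefficient is the same in a quarkonium and in a meson pair, since it multiplies the same quark operator. For eigenstates $\chi$ and $h$ of the full Hamiltonian,

$$
\omega\,\langle h|\vec\Sigma|\chi\rangle=\langle h|[\vec\Sigma,H]|\chi\rangle,\qquad \omega=M_\chi-M_h . \tag{2}
$$

Every spin-symmetric interaction drops out of the commutator, including the quarkonium–meson vertex and pion exchange. The heavy-quark part of the triangle is nonzero for a spin-symmetric $H$. It must therefore be cancelled exactly.

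3\) The loop term that survives in Eq. (2) is proportional to the hyperfine splitting $\Delta$ of the mesons. It is convergent, so no new parameter enters.

4\) The magnetic moment of the light quarks is not constrained by Eq. (2). It cannot change the heavy quark spin, however, so its contribution also vanishes with $\Delta$, as noted in Ref. [1].

We work with any number of bare $Q\bar Q$ levels, coupled to $S$-wave pairs of ground-state heavy mesons of flavor $a=u,d,s$. The Hamiltonian is $H=H_0+H_\Delta+V$. Here $H_0$ commutes with both heavy quark spins, $V$ contains the spin-dependent forces within the $Q\bar Q$ sector, and on the meson pairs

$$
H_\Delta=\Delta_a\big(\vec S_Q\cdot\vec s_{\bar q}+\vec S_{\bar Q}\cdot\vec s_q\big)=\frac{\Delta_a}{2}\big(\vec S\cdot\vec s+\vec\Sigma\cdot\vec\lambda\big). \tag{3}
$$

The total heavy and light spins are $\vec S$ and $\vec s$, and $\vec\lambda=\vec s_{\bar q}-\vec s_q$. A pair containing $n=0,1,2$ vector mesons has threshold $T_{an}=2\bar m_a+(n-\frac32)\Delta_a$ and kinetic energy $k^2/\bar m_a$, where $\bar m_a$ is the spin-averaged meson mass. The magnetic couplings of Ref. [15], which are those used in Ref. [1], correspond to the moment

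$$
\vec\mu=e\Big(\frac{e_Q}{m_Q}\vec\Sigma-\beta Q_a\vec\lambda\Big), \tag{4}
$$

with $e_Q$ and $Q_a$ the heavy and light quark charges.

We separate heavy and light spins as in Ref. [16]. Let $|0\rangle$ be the heavy singlet and $|i\rangle=\Sigma^i|0\rangle$ the triplet, so that $\Sigma^i|j\rangle=\delta^{ij}|0\rangle$. Define the light states in the same way with $\vec\lambda$, and write product states as $|{\rm heavy},{\rm light}\rangle$.

The leading vertex, $\frac i2g_1{\rm Tr}[\chi^{\dagger i}H_a\sigma^i\bar H_a]$ [17], couples an $h$ of polarization $j$ to $|v_h\rangle=|0,j\rangle$. It couples a $\chi_J$ to $|v_\chi\rangle=E_{ij}|i,j\rangle$. The unit-normalized tensor $E$ is $\delta_{ij}/\sqrt3$, antisymmetric, or symmetric and traceless for $J=0,1,2$. Between normalized states the vertex has strength $g_1/\sqrt2$: the trace gives $2g_1$, and each of the three fields is $1/\sqrt2$ times a canonical one.

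The operator $\vec S\cdot\vec s$ equals $-2,-1,1$ on $|v_\chi\rangle$ for $J=0,1,2$. The operator $\vec\Sigma\cdot\vec\lambda$ exchanges $|0,j\rangle$ with $|j,0\rangle$, sends $|i,j\rangle$ to $\delta_{ij}|0,0\rangle$, and sends $|0,0\rangle$ to $\sum_i|i,i\rangle$. Let $P_n$ project onto pairs with $n$ vector mesons. Diagonalizing Eq. (3) gives

$$
\begin{aligned}
&P_{1,2}|v_h\rangle=\tfrac12\big(|0,j\rangle\mp|j,0\rangle\big),\qquad P_J|v_\chi\rangle=|v_\chi\rangle\quad(J=1,2),\\
&P_0|v_\chi\rangle=\tfrac34|v_\chi\rangle-\tfrac{\sqrt3}4|0,0\rangle,\qquad P_2|v_\chi\rangle=\tfrac14|v_\chi\rangle+\tfrac{\sqrt3}4|0,0\rangle\quad(J=0).
\end{aligned} \tag{5}
$$

It follows that

$$
\langle v_h|P_{n'}\Sigma^iP_n|v_\chi\rangle=w_{n'n}E_{ij},\qquad
\langle v_h|P_{n'}\lambda^iP_n|v_\chi\rangle=-\tau_{n'n}w_{n'n}E_{ij}, \tag{6}
$$

with the weights of Table I. Here $\tau_{n'n}=1$ for $n'\ne n$, and $\tau_{nn}=-1$. The second relation holds because $\vec\Sigma+\vec\lambda$ conserves $n$, whereas $\vec\Sigma-\vec\lambda$ always changes it.

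The table shows that $\sum_{n'}w_{n'n}=p_n^\chi$ and $\sum_nw_{n'n}=p_{n'}^h$, where $p_n^X=\langle v_X|P_n|v_X\rangle$ for $X=h,\chi$.

**Table I.** Nonzero weights $w_{n'n}$. The first index counts vector mesons in the spin-singlet quarkonium, and the second those in the triplet. The last row is derived at the end of this Letter.

| | $w_{10}$ | $w_{11}$ | $w_{21}$ | $w_{12}$ | $w_{22}$ | $\sum(n-n')w_{n'n}$ |
|---|---|---|---|---|---|---|
| $h\leftrightarrow\chi_0$ | 3/4 | | | −1/4 | 1/2 | −1 |
| $h\leftrightarrow\chi_1$ | | 1/2 | 1/2 | | | −1/2 |
| $h\leftrightarrow\chi_2$ | | | | 1/2 | 1/2 | 1/2 |
| $\eta\leftrightarrow\psi$ | 1/12 | 1/6 | 1/6 | 1/4 | 1/3 | 0 |

In the NREFT, $H_0$ consists of the free meson energies, a real symmetric bare mass matrix $\mathsf M$, and pointlike vertices with one bare coupling $b_\nu$ for each level. Let $c_X$ be the vector of $Q\bar Q$ amplitudes in the exact eigenstate $X$. Its physical coupling is $g_X=b\cdot c_X$, and $g_hg_\chi$ is the product $g_1g_1'$ of Ref. [1]. The Schrödinger equation gives the meson-pair component

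$$
-\frac{g_X}{\sqrt2}\sum_n\frac{\bar m_a\,P_n|v_X\rangle}{k^2+(\kappa^X_{an})^2},\qquad \kappa_{an}^X=\sqrt{\bar m_a(T_{an}-M_X)} . \tag{7}
$$

Substituting this into the $Q\bar Q$ component of the equation yields

$$
(M_X-\mathsf M-V_X)\,c_X=b\,g_X\Pi_X,\qquad \Pi_X=C+\sum_{a,n}p_n^X\,\frac{\bar m_a\kappa^X_{an}}{8\pi}. \tag{8}
$$

Here $V_X$ is the real symmetric matrix of $V$ in the channel of $X$. The constant $C$ is the linear divergence of the two-point loop. It is common to $h$ and $\chi$, because $\sum_np_n^X=1$.

A photon of momentum $q$ shifts the relative momentum of the mesons by $q/2$. With $\kappa=\kappa^\chi_{an}$ and $\kappa'=\kappa^h_{an'}$, the overlap of two components (7) is $g_hg_\chi$ times

$$
L^a_{n'n}(q)=\frac{\bar m_a^2}{2}\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{[k^2+\kappa^2][(\vec k-\vec q/2)^2+\kappa'^2]}
=\frac{\bar m_a^2}{4\pi q}\arctan\frac{q}{2(\kappa+\kappa')}. \tag{9}
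$$

The convection current does not contribute between $S$ waves. Writing $\langle h,j|\mu^i|\chi\rangle=eE_{ij}\mathcal M$, we obtain

$$
\mathcal M=\frac{e_Q}{m_Q}\,c_h\cdot c_\chi+g_hg_\chi\sum_{a,n',n}w_{n'n}\Big(\frac{e_Q}{m_Q}+\tau_{n'n}\beta Q_a\Big)L^a_{n'n}(q). \tag{10}
$$

The sum is the triangle amplitude of Refs. [1,5]. The first term was taken there to be small, by orthogonality of the quark-model wave functions. Once the channels are coupled, however, the $Q\bar Q$ components are no longer orthogonal.

Their overlap can be found without knowing $\mathsf M$ or $b$. Multiply Eq. (8) for $\chi$ by $c_h$, multiply that for $h$ by $c_\chi$, and subtract. Both $\mathsf M$ and $C$ cancel, leaving

$$
c_h\cdot c_\chi=\delta-g_hg_\chi R,\qquad R=\frac{\Pi_h-\Pi_\chi}{\omega},\qquad \delta=\frac{c_h\cdot(V_\chi-V_h)c_\chi}{\omega}. \tag{11}
$$

Now express $p^h$ and $p^\chi$ as sums of weights, and use $\kappa'^2-\kappa^2=\bar m_a[\omega-(n-n')\Delta_a]$. This gives

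$$
R=\sum_{a,n',n}w_{n'n}\frac{\bar m_a(\kappa'-\kappa)}{8\pi\omega}
=\sum_{a,n',n}w_{n'n}\Big[1-\frac{(n-n')\Delta_a}{\omega}\Big]L^a_{n'n}(0). \tag{12}
$$

The last form also follows directly from Eq. (2), since $P_{n'}[\vec\Sigma,H_\Delta]P_n=(n-n')\Delta_aP_{n'}\vec\Sigma P_n$. Equations (10)–(12) give our main result, $\mathcal M=(e_Q/m_Q)\,\delta+\mathcal M_{\rm loop}$ with

$$
\boxed{\;\mathcal M_{\rm loop}=g_hg_\chi\sum_{a,n',n}w_{n'n}\Big\{\frac{e_Q}{m_Q}\Big[\frac{(n-n')\Delta_a}{\omega}L^a_{n'n}(0)+L^a_{n'n}(q)-L^a_{n'n}(0)\Big]+\tau_{n'n}\beta Q_aL^a_{n'n}(q)\Big\}.\;} \tag{13}
$$

Apart from a small recoil term, the heavy-quark part of each triangle is multiplied by $0$ or $\pm\Delta_a/\omega$. The remaining term $\delta$ is the usual quark-model contribution of the spin-dependent forces, evaluated between the $Q\bar Q$ components. It belongs with the relativistic and retardation corrections to the $Q\bar Q$ current [14], which we do not calculate.

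Equation (13) covers all six transitions between two $P$-wave multiplets, with $\omega<0$ when the $h$ decays. No expansion in the couplings was made, so it also applies to a mostly molecular state. The derivation uses only the symmetry of the matrices in Eq. (8), and therefore continues analytically to resonance poles. Flavor-dependent couplings merely move $g_hg_\chi$ inside the sum. For an initial state of spin $J_i$, the width is

$$
\Gamma=\frac{4\alpha}{3}\,\frac{2J+1}{2J_i+1}\,\frac{M_f}{M_i}\,q^3|\mathcal M|^2,\qquad q=\frac{M_i^2-M_f^2}{2M_i}. \tag{14}
$$

These formulas are exact for the stated Hamiltonian and current, but only of leading order for QCD. Spin-symmetric corrections, such as pion exchange and the finite range of the vertices, alter the wave functions. Higher orders were estimated at 40% for charm [1] and at order one for bottom [5]. By Eq. (2), such corrections cannot restore the cancelled term. Spin-dependent $1/m_Q$ corrections to the vertices and currents are omitted here, as in Refs. [1,5]. Since the leading term is now small, they could be comparable to it, and our bounds do not include them.

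For the numerical values we keep $\beta^{-1}=276$ MeV, $m_c=1.5$ GeV and $m_b=4.9$ GeV from Refs. [1,5]. The pseudoscalar masses $m_P=\bar m-\frac34\Delta$ and the splittings for $(u,d,s)$ are, in MeV [18],

- charm: $m_P=(1864.84,\,1869.66,\,1968.35)$ and $\Delta=(142.01,\,140.60,\,143.85)$;
- bottom: $m_P=(5279.6,\,5279.6,\,5366.9)$ and $\Delta=(45.2,\,45.2,\,48.5)$.

For $\chi_{c2}'\to h_c\gamma$, the hyperfine, recoil and light-quark terms of Eq. (13) give

$$
\frac{\mathcal M_{\rm loop}}{g_hg_\chi}=0.444\,(0.0603-0.0018)+3.62\times0.00134=0.0308 . \tag{15}
$$

The triangle alone has 0.319 in place of the parenthesis, and gives 0.147. The widths are collected in Table II. As a check on signs and normalization, the triangle column reproduces the values 0.7, 2.0 and 2.5 keV of Ref. [5]. It also agrees with the 10.7 keV of Ref. [1], which was obtained with a slightly larger $\chi_{c2}'$ mass.

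**Table II.** Loop-induced widths. The triangle and complete widths are in units of $(g_hg_\chi\,{\rm GeV})^2$ keV. Masses, $R$ and $\sqrt{N_hN_\chi}$ are in GeV. The last column follows from Eq. (16) with $\delta=0$. As illustrative choices, the $X(3872)$ is bound by 0.2 MeV with flavor-symmetric couplings, and the $h_c'$ is placed at 3.93 GeV with $\kappa=-i|\kappa|$ in open channels.

| Transition | $M_i$ | $M_f$ | Triangle | Complete | $R$ | $\sqrt{N_hN_\chi}$ | Upper limit |
|---|---|---|---|---|---|---|---|
| $\chi_{c2}'\to h_c\gamma$ | 3.9225 | 3.5254 | 10.1 | 0.45 | 0.261 | 0.340 | 1.24 keV |
| $X(3872)\to h_c\gamma$ | 3.8715 | 3.5254 | 8.9 | 0.89 | 0.493 | 1.07 | 0.36 keV |
| $h_c'\to\chi_{c0}\gamma$ | 3.93 | 3.4147 | 14.6 | 3.2 | | | |
| $h_c'\to\chi_{c1}\gamma$ | 3.93 | 3.5107 | 13.5 | 0.99 | | | |
| $h_c'\to\chi_{c2}\gamma$ | 3.93 | 3.5562 | 20.0 | 0.75 | | | |
| $h_b(2P)\to\chi_{b0}\gamma$ | 10.2598 | 9.8594 | 0.71 | 0.0018 | 0.854 | 0.979 | 0.54 eV |
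| $h_b(2P)\to\chi_{b1}\gamma$ | 10.2598 | 9.8928 | 2.0 | 0.015 | 0.909 | 0.982 | 4.1 eV |
| $h_b(2P)\to\chi_{b2}\gamma$ | 10.2598 | 9.9122 | 2.5 | 0.023 | 1.025 | 0.973 | 5.9 eV |

Equation (11) also limits the unknown couplings. Suppose both states lie below their $S$-wave thresholds. This includes the $\chi_{c2}'$, whose open-charm decays are in $D$ waves. As in Weinberg's compositeness relation [19], normalization requires

$$
|c_X|^2=1-g_X^2N_X,\qquad N_X=\sum_{a,n}\frac{p_n^X\,\bar m_a^2}{16\pi\kappa^X_{an}} .
$$

For the $h_c$, $N_h=0.247$ GeV. The value $|g_1|=4$ GeV$^{-1/2}$ behind the estimate of 170 keV would thus mean a meson-pair probability of about four.

Next, $|c_h\cdot c_\chi|\le|c_h||c_\chi|\le1-|g_hg_\chi|\sqrt{N_hN_\chi}$, where the second step uses $(1-y^2)(1-y'^2)\le(1-yy')^2$. Inserting Eq. (11) gives

$$
|g_hg_\chi|\le\frac{1+|\delta|}{|R|+\sqrt{N_hN_\chi}} . \tag{16}
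$$

This yields the last column of Table II, to be multiplied by $(1+|\delta|)^2$ if $V\neq0$. For orientation, the quark-model width of 1.3 keV corresponds to an overlap of about 0.1.

For $V=0$, the bound cannot be improved using the two masses alone. To see this, choose couplings with $g_h^2N_h=g_\chi^2N_\chi$ and any product strictly below the limit. Then $|g_hg_\chi R|<1-g_X^2N_X$. Hence there are linearly independent $c_h,c_\chi\in\mathbb R^2$ with the required norms and with scalar product $-g_hg_\chi R$. The conditions $b\cdot c_X=g_X$ determine $b$, and Eq. (8) then determines $\mathsf M$. This matrix is symmetric precisely because Eq. (11) holds. Two bare levels therefore suffice to approach the limit.

The largest possible loop width for $\chi_{c2}'\to h_c\gamma$ is thus about equal to the quark-model one. For a total $h_b(2P)$ width of 50 keV, the loop-induced branching fractions are at most about $10^{-4}$, which accounts for the absence of a signal at Belle.

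Since the $1P$ states lie far below threshold, one may ask whether form factors could restore a large width. A weaker bound holds without pointlike vertices. Consider $J=1,2$ in the dipole approximation, with $V=0$ and isoscalar, normalizable states. Allow arbitrary spin-symmetric vertex functions and $S$-wave meson–meson interactions. We require only that the restriction $H_0^{(0)}$ of $H_0$ to light spin zero neither mixes strange with nonstrange pairs nor has spectrum below $2\bar m_a>M_h$.

Let $u_\chi$, $u_h$ and $z$ be the meson-pair wave functions multiplying $|v_\chi\rangle$, $|0,j\rangle$ and $|j,0\rangle$. The $|j,0\rangle$ component of the Schrödinger equation gives

$$
z=-x\,u_h,\qquad x=\frac{\Delta_a}{2}\big(H_0^{(0)}-M_h\big)^{-1},\qquad 0\le x\le r_a\equiv\frac{\Delta_a}{2(2\bar m_a-M_h)} .
$$

With $\sigma=(-1)^J$, and with scalar products that include the flavor sum, Eq. (2) becomes

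$$
c_h\cdot c_\chi+(u_h,u_\chi)=\Big(u_h,\frac{\Delta_a}{2\omega}(\sigma+x)\,u_\chi\Big). \tag{17}
$$

The light-quark term is $\sigma\beta(u_h,\bar Q_a\,x\,u_\chi)$, where $\bar Q_a=\frac16$ for nonstrange and $-\frac13$ for strange pairs. For any real $t$, Eq. (17) therefore lets us write $\mathcal M=-t\,c_h\cdot c_\chi+(u_h,f_a(x)u_\chi)$, with

$$
f_a(x)=\Big(\frac{e_Q}{m_Q}+t\Big)\frac{\Delta_a}{2\omega}(\sigma+x)+\sigma\beta\bar Q_a\,x-t .
$$

This is a matrix element of a block-diagonal Hermitian operator between vectors of norm at most one. Since $f_a$ is linear in $x$,

$$
|\mathcal M|\le\max_a\big\{|t|,\ |f_a(0)|,\ |f_a(r_a)|\big\}. \tag{18}
$$

For $\chi_{c2}'\to h_c\gamma$, the nonstrange and strange values are $r_a=0.168,\,0.115$ and $\Delta_a/2\omega=0.178,\,0.181$. The choice $t=0.091$ GeV$^{-1}$ gives $|\mathcal M|\le0.122$ GeV$^{-1}$, or $\Gamma\le7.0$ keV. Every model in this class thus falls short of 170 keV by more than a factor of 20. For $h_b(2P)\to\chi_{b1}\gamma$, the choice $t=0.0043$ GeV$^{-1}$ gives only 0.9 keV, because Eq. (18) makes no use of the cancellation between light flavors. The eV limits in Table II do rely on the NREFT vertices.

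We can now correct the parameter-free ratios of Ref. [1]. At leading order the pion couples only to the light quarks, so its triangle has no partner of the type (1). We therefore keep $\Gamma_\pi\equiv\Gamma(\chi_{c2}'\to\chi_{c1}\pi^0)=(0.29\pm0.10)(g_1g_1'\,{\rm GeV})^2$ keV [1,2]. With couplings related by spin symmetry, the central values are

$$
\frac{\Gamma_{\rm loop}(\chi_{c2}'\to h_c\gamma)}{\Gamma_\pi}\simeq1.5,\qquad
\frac{\Gamma_{\rm loop}(h_c'\to\chi_{c0,1,2}\,\gamma)}{\Gamma_\pi}\simeq11,\ 3.4,\ 2.6 . \tag{19}
$$

The triangle alone gives 35 and $50,\,46,\,69$. The ordering changes as well as the size, with $\chi_{c0}$ now the largest $h_c'$ mode. In a comparison with data, the $Q\bar Q$ amplitude must be added coherently, since it is no longer negligible.

In summary, spin symmetry determines the mixing contribution to hindered M1 transitions from the same couplings and masses as the triangle. Their sum, Eq. (13), is the complete leading loop amplitude. The predicted enhancement of $\chi_{c2}'\to h_c\gamma$ by two orders of magnitude does not survive, and these loops give no reason to expect such a factor between unquenched and quenched lattice results. The light-quark term is unaffected by the cancellation. It has no $Q\bar Q$ counterpart at this order and can be isolated on the lattice as a disconnected current insertion.

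Finally, the argument extends to $S$-wave quarkonia, which were set aside in Ref. [1] because their triangles diverge. Here it can be tested against existing data. With the coupling $g_2$ of Ref. [8], the vertices are $\sqrt2\,g_2k_j|0,j\rangle$ for the $\eta$ and $\sqrt2\,g_2k_j|i,j\rangle$ for the $\psi$. At $\vec q=0$, the angular average replaces $k_jk_l$ by $k^2\delta_{jl}/3$. The weights are then the $P$-wave ones averaged with $(2J+1)/9$, which gives the last row of Table I. The radial overlap is

$$
L^a_{n'n}(0)=2\bar m_a^2\int\!\frac{d^3k}{(2\pi)^3}\frac{k^2}{(k^2+\kappa^2)(k^2+\kappa'^2)}
=C_a-\frac{\bar m_a^2}{2\pi}\,\frac{\kappa^2+\kappa\kappa'+\kappa'^2}{\kappa+\kappa'}, \tag{20}
$$

where $C_a$ is linearly divergent and independent of $n$ and $n'$.

For any spin-symmetric regulator, Eq. (2) again gives the overlap $\delta-g_2g_2'R$, with $R$ in the last form of Eq. (12). Hence Eq. (13) holds at $q=0$. The new weights satisfy both $\sum(n-n')w_{n'n}=0$ and $\sum\tau_{n'n}w_{n'n}=0$. The divergence therefore cancels flavor by flavor, and the loop contribution to the transition moment is finite.

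Reference [8] contains no mixing diagrams, so its $\psi'\eta_c\gamma$ counterterm $\rho'$ must equal $2e(e_c/m_c)$ times this overlap, up to the quark-model corrections. Dimensional regularization, used there, sets $C_a=0$. With $M_{\psi'}=3.6861$ GeV, $M_{\eta_c}=2.9841$ GeV and isospin-averaged meson masses, Eq. (20) gives $R=-3.33$ GeV$^3$. Neglecting $\delta$, we predict

$$
\rho'=-2e\,\frac{e_c}{m_c}\,g_2g_2'R=0.895\ {\rm GeV}^2\times g_2g_2' . \tag{21}
$$

Mehen and Yang extracted two solutions from hadronic decays, $g_2g_2'=0.329$ and $1.73$ GeV$^{-3}$. For these, Eq. (21) gives $\rho'=0.294$ and $1.55$ GeV$^{-1}$. Their fits to the measured radiative width gave $0.287$ or $0.313$ GeV$^{-1}$ in the first case, and $1.56$ or $1.59$ GeV$^{-1}$ in the second. The cancellation that appeared to be fine-tuned is thus required by heavy quark spin symmetry.

---

[1] F.-K. Guo and U.-G. Meißner, Phys. Rev. Lett. **108**, 112002 (2012), arXiv:1111.1151.

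[2] F.-K. Guo, C. Hanhart, G. Li, U.-G. Meißner and Q. Zhao, Phys. Rev. D **83**, 034013 (2011).

[3] T. Barnes, S. Godfrey and E. S. Swanson, Phys. Rev. D **72**, 054026 (2005).

[4] F.-K. Guo and U.-G. Meißner, Phys. Rev. Lett. **109**, 062001 (2012), arXiv:1203.1116.

[5] F.-K. Guo, U.-G. Meißner and Z. Yang, Phys. Lett. B **760**, 417 (2016), arXiv:1604.00770.

[6] F.-K. Guo *et al.*, Rev. Mod. Phys. **90**, 015004 (2018).

[7] A. Boschetti *et al.* (Belle Collaboration), arXiv:2410.16181.

[8] T. Mehen and D.-L. Yang, Phys. Rev. D **85**, 014002 (2012), arXiv:1111.3884, Tables I and II.

[9] G. Li and Q. Zhao, arXiv:0709.4639; Phys. Rev. D **84**, 074005 (2011).

[10] E. Eichten, K. Gottfried, T. Kinoshita, K. D. Lane and T.-M. Yan, Phys. Rev. D **17**, 3090 (1978); **21**, 203 (1980).

[11] V. Zambetakis and N. Byers, Phys. Rev. D **28**, 2908 (1983); N. Byers, arXiv:hep-ph/9412292.

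[12] T. Barnes and E. S. Swanson, Phys. Rev. C **77**, 055206 (2008).

[13] M. Ademollo and R. Gatto, Phys. Rev. Lett. **13**, 264 (1964); S. Fubini and G. Furlan, Physics **1**, 229 (1965); M. E. Luke, Phys. Lett. B **252**, 447 (1990).

[14] N. Brambilla, Y. Jia and A. Vairo, Phys. Rev. D **73**, 054005 (2006).

[15] J. F. Amundson *et al.*, Phys. Lett. B **296**, 415 (1992); J. Hu and T. Mehen, Phys. Rev. D **73**, 054003 (2006).

[16] A. E. Bondar, A. Garmash, A. I. Milstein, R. Mizuk and M. B. Voloshin, Phys. Rev. D **84**, 054010 (2011); M. B. Voloshin, Phys. Rev. D **84**, 031502 (2011).

[17] P. Colangelo, F. De Fazio and T. N. Pham, Phys. Rev. D **69**, 054023 (2004). We use the normalization of Ref. [1].

[18] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[19] S. Weinberg, Phys. Rev. **137**, B672 (1965).
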